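\documentclass{amsart}
\usepackage{geometry,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\title{Steiner systems $S(2,8,225)$ and $S(2,9,289)$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} This note proves by hand Hetman's theorem that there are at least six non-isomorphic Steiner systems $S(2,8,225)$ and at least four non-isomorphic Steiner systems $S(2,9,289)$. One system $S(2,8,225)$ comes from the affine plane of order $3$ and a table of twelve vectors. One system $S(2,9,289)$ comes from three vectors and twelve subtractions.
\end{abstract}

\maketitle

A Steiner system $S(2,k,v)$ consists of $v$ points and some $k$-element sets of points, its \emph{blocks}, such that any two distinct points lie in a unique block. The parameters $(k,v)=(8,225)$ and $(9,289)$ were left open in \cite[II.3]{HoCD} and were settled by Hetman \cite{Het}.

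\begin{theorem}
There are at least six pairwise non-isomorphic Steiner systems $S(2,8,225)$ and at least four pairwise non-isomorphic Steiner systems $S(2,9,289)$.
\end{theorem}

The proof in \cite{Het} is a list of ten difference families. Each has $224$ or $288$ differences to be checked, and the systems are told apart by fingerprints, each of which is a count over more than $6\cdot10^7$ quadruples of points. Here we exhibit the structure that makes the families work, and we replace the fingerprints by Sylow's theorem. Our families were obtained from Hetman's by translating and negating base blocks and changing coordinates, so no new designs are claimed. No statement or computation of \cite{Het} is assumed.

A \emph{difference family} in a finite Abelian group $G$ is a family of $k$-subsets, the \emph{base blocks}, such that each nonzero element of $G$ occurs exactly once as a difference of two points of the same base block. The translates of the base blocks then form an $S(2,k,|G|)$. Our families have four base blocks $B_0,\dots,B_3$. Since $4\cdot8\cdot7=225-1$ and $4\cdot9\cdot8=289-1$, it is enough to show that every nonzero element occurs \emph{at least} once.

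Replacing some of the $B_i$ by $-B_i$ does not change the differences. Following \cite{Het2}, we call the resulting families \emph{mirrors}. There are $16$ of them, since $B_i=-B_i$ would give a repeated difference $x-y=(-y)-(-x)$. We shall construct four families $\F_1,\dots,\F_4$ and find the ten systems among their mirrors, using the following standard argument (cf.\ \cite{Bab}).

\begin{lemma}\label{sylow}
Let $p$ be a prime and let $P$ be a $p$-group of permutations preserving two isomorphic Steiner systems on the same set. Assume that $P$ contains every automorphism of the second system that normalizes $P$ and has $p$-power order. Then some isomorphism between the systems normalizes $P$.
\end{lemma}

\begin{proof}
A proper subgroup of a finite $p$-group is smaller than its normalizer, so $P$ is a Sylow subgroup of the automorphism group of the second system. If $\varphi$ is an isomorphism onto that system, then $\varphi P\varphi^{-1}$ is another Sylow subgroup. Some automorphism $\psi$ conjugates it to $P$, and $\psi\varphi$ is the required isomorphism.
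\end{proof}

\begin{remark}
Lemma~\ref{sylow} is used only for counting. The existence of the two kinds of systems needs nothing but the constructions of $\F_1$ and $\F_3$.
\end{remark}

\medskip
We begin with the systems $S(2,8,225)$. Let $G=K\times U$, where $K$ is an Abelian group of order $9$ and $U=\IZ_5\times\IZ_5$. Write $xy$ for $(x,y)\in U$ and consider the table
\[
(u_{ij})_{0\le i,j\le3}=
\begin{pmatrix}
\cdot&10&01&44\\
21&\cdot&31&03\\
41&22&\cdot&42\\
43&32&30&\cdot
\end{pmatrix}.
\]
It has three properties:
\begin{enumerate}
\item[(a)] the vectors $\pm u_{ij}$ are the $24$ nonzero elements of $U$;
\item[(b)] each row has sum zero;
\item[(c)] each entry of column $j$ is a difference of two entries of row $j$.
\end{enumerate}
Given elements $s_i,c_{ij}\in K$, put
\[
B_i=\{(\pm s_i,0)\}\cup\{(c_{ij},\pm u_{ij}):j\ne i\},\qquad i=0,1,2,3.
\]

\begin{lemma}\label{lift}
Suppose that $s_0,s_1,s_2,s_3$ are, up to sign, all the nonzero elements of $K$. Suppose that for all $i\ne j$ the same holds for
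\begin{equation}\label{four}
c_{ij}+s_i,\qquad c_{ij}-s_i,\qquad c_{ij'}-c_{ij''},\qquad c_{jm}-c_{jn},
\end{equation}
where $\{i,j,j',j''\}=\{0,1,2,3\}$ and $u_{ij}=u_{jm}-u_{jn}$. Then $\{B_0,\dots,B_3\}$ is a difference family.
\end{lemma}

\begin{proof}
Each $B_i$ is invariant under $(g,u)\mapsto(g,-u)$, so the set of differences is closed under changing the sign of either coordinate. It contains $(2s_i,0)$ and $(0,2u_{ij})$. It also contains $(g,u_{ij})$ for each $g$ in \eqref{four}, because
\[
u_{ij}=u_{ij}-0=(-u_{ij'})-u_{ij''}=u_{jm}-u_{jn}.
\]
By (a), it contains every nonzero element of $G$.
\end{proof}

\emph{The family $\F_1$.} Take $K=\IZ_3\times\IZ_3$, viewed as the affine plane of order $3$. Let $s_0,\dots,s_3$ span the four lines through the origin. Choose a line $L_i$ parallel to $s_i$ and missing the origin, and let $c_{ij}$ be the point where $L_i$ meets $\langle s_j\rangle$. Then $c_{ij}\pm s_i$ are the other two points of $L_i$, so they span $\langle s_{j'}\rangle$ and $\langle s_{j''}\rangle$. The last two elements of \eqref{four} span $\langle s_i\rangle$ and $\langle s_j\rangle$. Hence Lemma~\ref{lift} applies, and an $S(2,8,225)$ exists.

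\smallskip
\emph{The family $\F_2$.} Take $K=\IZ_9$ and
\[
(s_0,s_1,s_2,s_3)=(3,1,4,7),\qquad
(c_{ij})=
\begin{pmatrix}
\cdot&1&4&7\\
6&\cdot&5&4\\
6&7&\cdot&2\\
6&8&1&\cdot
\end{pmatrix}.
\]
The cycle $(1\,2\,3)$ on the indices multiplies $s_i$ and $c_{ij}$ by $4$, and acts on the $u_{ij}$ as the linear map $\omega(x,y)=(-y,x-y)$. So only $(i,j)=(0,1),(1,0),(1,2),(1,3)$ need to be examined. For these pairs, \eqref{four} reads
\[
(4,-2,-3,-1),\qquad(-2,-4,1,3),\qquad(-3,4,2,1),\qquad(-4,3,1,2),
\]
and Lemma~\ref{lift} applies again.

\medskip
We turn to the systems $S(2,9,289)$. Now $G$ is a two-dimensional vector space over $\IZ_{17}$, with a linear map $\rho$ satisfying $1+\rho+\rho^2=0$. The first base block is
\[
B_0=\{\rho^ia,\ \rho^ib,\ \rho^ic: i=0,1,2\}
\]
for suitable $a,b,c\in G$, and the other three are linear images of it. Up to sign and powers of $\rho$, the differences of $B_0$ are the twelve \emph{basic differences}
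\[
a-\rho a,\quad b-\rho b,\quad c-\rho c,\quad a-\rho^ib,\quad a-\rho^ic,\quad b-\rho^ic\qquad(i=0,1,2).
\]
We denote by $D$ the set of all differences of the four base blocks. We shall use the four cosets of $\langle4\rangle$ in $\IZ_{17}^*$, which are
\[
\{\pm1,\pm4\},\qquad\{\pm2,\pm8\},\qquad\{\pm3,\pm5\},\qquad\{\pm6,\pm7\}.
\]

\emph{The family $\F_3$.} Let $G=\{(x,y,z)\in\IZ_{17}^3:x+y+z=0\}$ and
\begin{gather*}
\rho(x,y,z)=(y,z,x),\qquad\sigma(x,y,z)=2(y,x,z),\qquad B_i=\sigma^iB_0,\\
a=(1,2,-3),\qquad b=(-1,5,-4),\qquad c=(-4,-3,7).
\end{gather*}
We have $\sigma^2=4$, $\sigma^4=-1$ and $\rho\sigma=\sigma\rho^{-1}$. So $\langle\rho,\sigma\rangle$ has order $24$ and permutes the sets $\pm B_i$. Thus $D$ is closed under cyclic shifts, under transposing two coordinates and doubling the vector, and under multiplication by $4$. The table lists the basic differences, together with scalars $t$ for which these operations give $tr\in D$.
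\[
\begin{array}{c|ll|l}
r&\multicolumn{2}{c|}{\text{basic differences}}&t\\ \hline
(1,-1,0)&b-\rho c=2(1,-1,0)&a-\rho^2c=-6(1,-1,0)&2,-6,-4,-5\\ \hline
(1,1,-2)&b-\rho^2c=-8(1,1,-2)&a-c=5(1,1,-2)&-8,5,1,-7\\ \hline
(1,2,-3)&a-b=(2,-3,1)&a-\rho b=-2(2,-3,1)&1,-2,\\
&b-\rho b=-3(2,-3,1)&b-c=3(1,-3,2)&-3,6\\ \hline
(1,4,-5)&a-\rho c=(4,-5,1)&a-\rho^2b=5(1,4,-5)&1,5,\\
&c-\rho c=7(-5,1,4)&a-\rho a=-(1,-5,4)&7,-2
\end{array}
\]
For each $r$ the scalars $t$ represent all four cosets. Hence $D$ contains all nonzero multiples of $r$, and therefore of every permutation of $r$. The ratios $y/x$ for the permutations of the four vectors $r$ are
\[
-1,0,\infty;\qquad 1,-2,8;\qquad 2,-3,5,-6,7,-8;\qquad 3,4,-4,-5,6,-7.
\]
These are all $18$ directions of the plane. So $D=G\setminus\{0\}$, and an $S(2,9,289)$ exists.

\smallskip
\emph{The family $\F_4$.} Let $G=\IZ_{17}\times\IZ_{17}$ and
\[
\rho(x,y)=(6x-6y,-7x-7y),\qquad\iota(x,y)=(4x,-4y),\qquad\kappa(x,y)=(-y,x).
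\]
Take $a=(0,1)$, $b=5a$, $c=(3,1)$, so that
\[
B_0=\{(0,1),(-6,-7),(6,6),\ \ (0,5),(4,-1),(-4,-4),\ \ (3,1),(-5,6),(2,-7)\}.
\]
The other base blocks are $\iota B_0$, $\kappa B_0$ and $\iota\kappa B_0$. The maps $\iota,\kappa$ generate a quaternion group of order $8$, and $\rho\iota=\kappa\rho$, $\rho\kappa=\iota\kappa\rho$. So $H=\langle\rho,\iota,\kappa\rangle\le\mathrm{SL}(2,17)$ has order $24$, permutes the sets $\pm B_i$, and preserves $D$. An element of $\mathrm{SL}(2,17)$ fixing a nonzero vector has order $1$ or $17$, so every $H$-orbit of nonzero vectors has length $24$.

Substitution shows that $\rho,\iota,\kappa$ preserve $f=xy(x^4-y^4)$, which is Klein's classical invariant of the binary tetrahedral group. Eight basic differences have distinct nonzero values of $f$:
\[
\begin{array}{c|cccccccc}
&a-\rho a&b-\rho b&c-\rho c&a-\rho b&a-\rho^2b&b-c&b-\rho c&b-\rho^2c\\
&(6,8)&(-4,6)&(8,-5)&(-4,2)&(4,5)&(-3,4)&(5,-1)&(-2,-5)\\ \hline
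f&2&4&-1&1&-2&-8&8&-4
\end{array}
\]
Their orbits give $8\cdot24=192$ elements of $D$ with $f\neq0$. The remaining four give
\[
\kappa(a-b)=(4,0),\quad a-c=(-3,0),\quad\rho(a-\rho c)=(-8,0),\quad\rho^2(a-\rho^2c)=(-6,0).
\]
The first coordinates represent all four cosets, so, applying $\iota$, we see that $D$ contains all nonzero points of the line $y=0$. The images of this line under $H$ include the six lines of slopes $0,\infty,\pm1,\pm4$. They give $6\cdot16=96$ elements of $D$ with $f=0$. As $192+96=288$, this is a difference family.

\medskip
It remains to count isomorphism classes among the systems given by the mirrors of $\F_1,\dots,\F_4$. For $v=225$, let $p=5$ and let $P$ be the group of translations by $U$; we identify the two groups $K$ as sets, in any way. For $v=289$, let $p=17$ and let $P$ be the group of all translations; we identify the two planes linearly. For $v=225$ we also put $X_i=\{\pm u_{ij}:j\ne i\}$.

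\begin{lemma}\label{affine}
If an isomorphism $\varphi$ between two of these systems normalizes $P$, then it is a group isomorphism taking base blocks to base blocks, followed by a translation.
\end{lemma}

\begin{proof}
For $v=289$, the normalizer of $P$ is the affine group, and the base blocks are exactly the blocks with sum zero.

Let $v=225$. Note that $-B_i$ has the same form as $B_i$, with the $c_{ij}$ negated. Since $\varphi$ normalizes $P$, we have $\varphi(g,u)=(\alpha(g),Mu+t_g)$ with $M$ linear. Every block has exactly two points that are alone in their fibres $\{g\}\times U$. The pairs arising in this way are precisely the pairs of points with equal second coordinates. So $\varphi$ preserves such pairs, $t_g$ is constant, and we may assume that $t_g=0$.

Now $\varphi(B_i+(g,0))=B'+(g',0)$, where $B'$ is the base block whose projection to $U$ is $MX_i\cup\{0\}$. This block does not depend on $g$. Comparing the points with second coordinates $Mu_{ij}$ and $Mu_{ij'}$, we see that $\alpha(g+c_{ij})-\alpha(g+c_{ij'})$ does not depend on $g$ either. The differences $c_{ij}-c_{ij'}$ generate $K$, so $\alpha(g+h)-\alpha(g)$ is independent of $g$ for every $h\in K$. Thus $\alpha-\alpha(0)$ is additive. Finally, the base blocks are exactly the blocks through a pair $(\pm g,0)$ with $g\neq0$, and group isomorphisms preserve such pairs.
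\end{proof}

For each of the four families, let $\Gamma$ be the group of automorphisms of $G$ permuting the eight sets $\pm B_i$. Let $\Gamma_0$ be the stabilizer in $\Gamma$ of $B_0$, or equivalently of $-B_0$.

\begin{lemma}\label{stab}
For $\F_1$ and $\F_2$ the order of $\Gamma_0$ divides $6$. For $\F_3$ and $\F_4$ it equals $3$.
\end{lemma}

\begin{proof}
Let $v=225$ and $(\alpha,M)\in\Gamma_0$. The map $M$ determines the elements $\alpha(c_{0j})$, and hence $\alpha$, since the $c_{0j}$ generate $K$. Moreover, $M$ fixes $X_0=\{\pm10,\pm01,\pm11\}$ and permutes the sets $X_i$. The linear maps fixing $X_0$ form a group of order $12$: there are six choices for the image of $10$, and then two for that of $01$. Its subgroup permuting the $X_i$ contains $-\omega$, of order $6$. It does not contain $xy\mapsto yx$, which sends $21,31\in X_1$ into $X_3$ and $X_2$. So this subgroup has order $6$, and $\Gamma_0$ embeds in it.

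Let $v=289$ and $T=\{a,\rho a,\rho^2a\}$. For $\F_3$, the table of basic differences shows that $a=b+\rho a$ and its shifts are the only ways to write a point of $B_0$ as a sum of two points of $B_0$. For $\F_4$, we have $T=\{w\in B_0:5w\in B_0\}$. In both cases $\Gamma_0$ permutes $T$, and does so faithfully because $T$ spans $G$. If $\Gamma_0\ne\langle\rho\rangle$, then some $\tau\in\Gamma_0$ fixes $a$ and exchanges $\rho a$ and $\rho^2a$. For $\F_3$ this gives $\tau b=a-\rho^2a=(4,1,-5)\notin B_0$. For $\F_4$ the map $\tau$ negates first coordinates, so $\tau c\notin B_0$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of the Theorem]
Consider an automorphism of one of our systems that normalizes $P$ and has $p$-power order. By Lemma~\ref{affine} it is affine, and its additive part permutes the four base blocks. Since $p>4$, this part lies in $\Gamma_0$, so it is trivial by Lemma~\ref{stab}. The automorphism is thus a translation of $p$-power order and belongs to $P$. By Lemmas~\ref{sylow} and~\ref{affine}, two of our systems are isomorphic exactly when a group isomorphism maps one difference family onto the other. In particular, the isomorphism classes among the $16$ mirrors of a family are the orbits of $\Gamma$.

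Let $v=225$ and $d=|\Gamma:\Gamma_0|\le8$. The involution $(g,u)\mapsto(g,-u)$ fixes every mirror, so all orbit lengths divide $|\Gamma|/2$, and hence $3d$. As $16\nmid3d$, the family $\F_1$ gives at least two classes. For $\F_2$ we have $d=2$, because $s_0$ is the only $s_i$ of order $3$. As $16$ is not a sum of three or fewer divisors of $6$, this family gives at least four classes. The two groups $K\times U$ are not isomorphic, so there are at least six classes in all.

Let $v=289$. Then $|\Gamma|\le8\cdot3$, so $\Gamma=\langle\rho,\sigma\rangle$ for $\F_3$ and $\Gamma=H$ for $\F_4$. As $16\nmid24$, each family gives at least two classes. A linear map from a mirror of $\F_3$ to a mirror of $\F_4$ would conjugate $\langle\rho,\sigma\rangle$ to $H$. This is impossible, because $\sigma$ has order $8$ while the Sylow $2$-subgroup of $H$ is quaternion. So there are at least four classes in all.
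\end{proof}

\section*{Acknowledgement}

The designs are Ivan Hetman's discovery, and the structure described here was read off from his lists. Generating base blocks from one block by multipliers is the classical method of Bose \cite{Bose} and Wilson \cite{Wil}, used here with non-commutative groups. Lemma~\ref{lift} is in the spirit of Buratti's lifting of strong difference families \cite{Bur}; see also \cite{CFW}.

\begin{thebibliography}{9}

\bibitem{Bab} L.~Babai, \emph{Isomorphism problem for a class of point-symmetric structures}, Acta Math. Acad. Sci. Hungar. \textbf{29} (1977), 329--336.

\bibitem{Bose} R.~C.~Bose, \emph{On the construction of balanced incomplete block designs}, Ann. Eugenics \textbf{9} (1939), 353--399.

\bibitem{Bur} M.~Buratti, \emph{Old and new designs via difference multisets and strong difference families}, J. Combin. Des. \textbf{7} (1999), 406--425.

\bibitem{HoCD} C.~J.~Colbourn, J.~H.~Dinitz (eds.), \emph{Handbook of Combinatorial Designs}, 2nd ed., Chapman \& Hall/CRC, 2007.

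\bibitem{CFW} S.~Costa, T.~Feng, X.~Wang, \emph{New $2$-designs from strong difference families}, arXiv:1702.07500.

\bibitem{Het} I.~Hetman, \emph{There exist Steiner systems $S(2,8,225)$ and $S(2,9,289)$}, J. Combin. Des. (2026); arXiv:2509.10673.

\bibitem{Het2} I.~Hetman, \emph{There exist Steiner systems $S(2,7,505)$ and $S(2,7,589)$}, arXiv:2604.04975.

\bibitem{Wil} R.~M.~Wilson, \emph{Cyclotomy and difference families in elementary abelian groups}, J. Number Theory \textbf{4} (1972), 17--47.

\end{thebibliography}

\end{document}
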